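\documentclass[twocolumn,superscriptaddress]{revtex4-2}
\usepackage{amsmath,amssymb,dsfont,braket,hyperref}
\newcommand{\id}{\mathds{1}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Determining multi-dimensional probability densities with adiabatic quantum computing and an optimal number of qubits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An adiabatic evolution of one qubit can encode a one-dimensional cumulative distribution function. In this work we extend this method to any dimension $d$ and determine how many qubits it needs. Each variable drives a matrix-valued schedule on a register of dimension $D$, and every state of the registers defines a valid distribution. With a sparse set of frequencies, every density of H\"older smoothness $\alpha\ge d/2$ which is bounded away from zero is reproduced with uniform error $O(D^{-2\alpha})$. The Fourier and Chebyshev models in current use, and all classical mixtures of $D^d$ fixed components, are limited to $D^{-\alpha}$, so the number of qubits is halved. We prove that our rate is optimal. For densities which may vanish and $\alpha\le4$ we obtain $O(D^{-\alpha})$, and we prove that no quantum model improves on it by more than a logarithm. The training is convex and reaches the minimax statistical rate.
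\end{abstract}

\maketitle

\section{Introduction}

Analog and gate-based quantum computers are equivalent in computational power~\cite{albash}, but they suit different tasks. Robbiati, Cruz-Martinez and Carrazza~\cite{qaml} combined them to determine the Probability Density Function (PDF) of a sample. Their Quantum Adiabatic Machine Learning (QAML) algorithm fits the Cumulative Distribution Function (CDF) with the adiabatic evolution of one qubit, translates the evolution into a circuit, and differentiates it. The model is a valid CDF by construction. Its accuracy was assessed numerically, and the multi-dimensional case was left open.

Multi-dimensional densities have been treated with gate-based models, which assign one register to each variable through a Fourier~\cite{dqgm,fourier} or Chebyshev~\cite{cheb,qcpm} feature map. Like the density-matrix models of Refs.~\cite{gonzalez,rudi}, they write the PDF as a sum of squares. Approximation rates are known for circuits whose output need not be a density~\cite{yu,manzano}, and for targets which are themselves sums of smooth squares~\cite{rudi}. For non-negative polynomial targets, the error of a sum of squares of degree $m$ was bounded by $O(m^{-2})$ in Refs.~\cite{fang,laurent,bach}. The rate $O(m^{-4})$ on the sphere, with a matching lower bound, was recently obtained in Ref.~\cite{optimal}.

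In this work we generalize QAML to $d$ dimensions, and we ask for the best accuracy that registers of dimension $D$ allow. For a target of smoothness $\alpha$, the Fourier and Chebyshev models cannot do better than $D^{-\alpha}$ in the worst case. Our model exceeds this limit for every $\alpha$ on densities bounded away from zero. For $\alpha\ge d/2$ its error is $O(D^{-2\alpha})$, which is optimal. The gain has a sharp boundary: it survives when the minimum of the density decays as a suitable power of $D$, but no quantum model retains it for densities which may vanish.

The starting idea is that $D$ frequencies can have of order $D^2$ distinct differences. It is used in nested sensor arrays~\cite{pal} and in the Golomb encoding of quantum regression models~\cite{peters}. Sums of squares with sparse spectra appear in Ref.~\cite{sparse}, and a factor of two between bits and qubits is known in communication complexity~\cite{iwama}. The difficulty here is to use the additional frequencies while keeping the state positive.

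We proceed in four steps. Sec.~\ref{sec:method} describes the model, its evolution and its circuit. Sec.~\ref{sec:validation} proves the error bounds and their optimality. Sec.~\ref{sec:hardware} counts the resources, and Sec.~\ref{sec:conclusion} lists what remains open. All the results are analytical.

\section{Methodology}
\label{sec:method}

The algorithm has two parts. We first encode a $d$-dimensional CDF in $d$ independent adiabatic evolutions which share a trainable initial state. We then obtain the CDF and the PDF from circuits.

\subsection{Model regression with matrix-valued schedules}

In Ref.~\cite{qaml} the Hamiltonian is $(1-s)\sigma_x-s\sigma_z$, and its ground state gives $F=\braket{\sigma_z}=s/\sqrt{s^2+(1-s)^2}$. Monotonicity is enforced by taking the schedule $s(\tau)$ to be a polynomial with positive coefficients. This implies $s(\tau)\le\tau$ and $F(1/2)\le1/\sqrt2$ at every degree, so many distributions are out of reach. In $d$ dimensions there is a further requirement, since a CDF must assign non-negative mass to every box.

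We meet both needs by promoting the schedule to a matrix. We rescale the data to $\Omega=[0,1]^d$ and associate with each coordinate a time $\tau\in[0,1]$ and an angle $\theta$,
\begin{equation}
x=\frac{1-\cos\theta}{2},\qquad \theta=\pi\tau .
\label{eq:clock}
\end{equation}
Given a set $\Lambda$ of $D$ integers, we orthonormalize the functions $e^{i\lambda\theta}$, $\lambda\in\Lambda$, in $L^2([0,1],\dd x)$. We collect the results in a vector $\ket{\chi(x)}\in\mathbb{C}^D$ and define
\begin{equation}
M(x)=\ket{\chi(x)}\!\bra{\chi(x)},\qquad E(x)=\int_0^xM(y)\,\dd y .
\end{equation}
The matrix $E$ increases from $E(0)=0$ to $E(1)=\id$. For a density matrix $\omega$ on $d$ registers of dimension $D$, the model is
\begin{align}
F_\omega(x)&=\Tr\bigl[\omega\,E(x_1)\otimes\dots\otimes E(x_d)\bigr],\label{eq:cdf}\\
\rho_\omega(x)&=\Tr\bigl[\omega\,M(x_1)\otimes\dots\otimes M(x_d)\bigr].\label{eq:pdf}
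\end{align}
For every $\omega$, the function $\rho_\omega$ is non-negative, integrates to one, and has $F_\omega$ as its CDF.

Let $\Sigma$ be the cone of sums $\sum_r|g_r(\theta)|^2$, where the $g_r$ are trigonometric polynomials with frequencies in $\Lambda^d$. By diagonalizing $\omega$ we see that the densities $\rho_\omega$ are exactly the elements of $\Sigma$ with unit integral over $\Omega$. These form a compact set. Hence $\Sigma$ is closed, and it contains the integrals of its elements against non-negative weights.

\subsection{Learning multi-dimensional distributions}

\subsubsection{Choice of the frequencies}

We fix integers $m\ge2$ and $1\le\ell\le\log_2m$, and we set $n=2^\ell m$. Our frequencies are one interval and $\ell$ combs,
\begin{align}
\Lambda&=\{-m,\dots,m\}\cup\Gamma_1\cup\dots\cup\Gamma_\ell,\label{eq:freq}\\
\Gamma_j&=\{\,qm+b:\ |q|\le2^j,\ 0\le b<B_j\,\},\nonumber
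\end{align}
where $q$ and $b$ are integers and
\begin{equation}
B_j=\Bigl\lceil\frac{m}{2^jw_j}\Bigr\rceil,\qquad w_j=\min(j,\ell+1-j)^2 .
\end{equation}
Since $|\Gamma_j|\le3m/w_j+3\cdot2^j$ and $\sum_j1/w_j\le\pi^2/3$, we have
\begin{equation}
2m<D\le19m .
\label{eq:size}
\end{equation}
The frequencies nevertheless extend to $n$, which can be as large as $m^2$.

\subsubsection{Adiabatic evolution setup}

We attach one qubit to each register and write operators as $2\times2$ blocks in its $\sigma_z$ basis. We regard $E$ as a function of $\tau$, denote $\dd/\dd\tau$ by a dot, and set $A_\pm=\sqrt{(\id\pm E)/2}$.

Both matrices are smooth on $[0,1]$. Indeed, $E$ is analytic in $\tau$ and $\id-E$ is positive definite for $\tau<1$, so only $A_-$ at $\tau=1$ needs attention. There $\dd x/\dd\tau$ changes sign, so the analytic continuation of $\id-E$ is positive on both sides. By Rellich's theorem an analytic Hermitian family has analytic eigenvalues and eigenprojections~\cite{katobook}. The eigenvalues therefore vanish to even order, and their square roots are smooth up to $\tau=1$.

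A degenerate ground space rotates internally during an adiabatic evolution~\cite{wilczek}, and this would spoil Eq.~\eqref{eq:cdf}. We compensate for it with the solution of
\begin{equation}
\dot W=-WA_+^{-1}\bigl(A_+\dot A_++A_-\dot A_-\bigr)A_+^{-1}
\label{eq:W}
\end{equation}
with $W(0)=\id$. The bracket is anti-Hermitian because $A_+^2+A_-^2=\id$, so $W$ is unitary. The block column
\begin{equation}
V=\begin{pmatrix}WA_+\\-A_-\end{pmatrix}
\end{equation}
then satisfies
\begin{equation}
V^\dagger V=\id,\qquad V^\dagger\dot V=0,\qquad V^\dagger\sigma_zV=E .
\label{eq:V}
\end{equation}
Our Hamiltonian is $H=\id-2VV^\dagger$, that is,
\begin{equation}
H(\tau)=\begin{pmatrix}-WEW^\dagger&W\sqrt{\id-E^2}\\ \sqrt{\id-E^2}\,W^\dagger&E\end{pmatrix}.
\end{equation}
Its gap equals $2$ at all times. Its end points are $H(0)=\sigma_x$ and $H(1)=-\sigma_z$, as in Ref.~\cite{qaml}.

\subsubsection{Training of the initial state}

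The evolution does not depend on the data, and only $\omega$ is trained. Let $X_r$ be $N_{\rm sample}$ independent draws from the target. Let $P_\nu$ be the orthonormal Legendre polynomials on $\Omega$ of degree less than $p$ in each variable. We minimize
\begin{equation}
J(\omega)=\|\rho_\omega-\tilde\rho\|_2^2,\qquad
\tilde\rho=\sum_{\nu,r}\frac{P_\nu(X_r)}{N_{\rm sample}}\,P_\nu .
\label{eq:loss}
\end{equation}
This is a convex quadratic function on the set of density matrices, so every local minimum is global.

\subsection{Deriving probability functions from the evolution}

\subsubsection{Evolution in finite time}

Let $U$ solve $i\dot U=THU$ with $U(0)=\id$, where $T$ is the total duration, and let $Y=e^{iT\tau}U^\dagger$. Eq.~\eqref{eq:V} gives $HV=-V$ and $H\dot V=\dot V$, hence $\dot YV=0$ and $\dot Y\dot V=2iTY\dot V$. An integration by parts yields
\begin{equation}
\bigl[YV\bigr]_0^\tau=\int_0^\tau Y\dot V=\frac{1}{2iT}\Bigl(\bigl[Y\dot V\bigr]_0^\tau-\int_0^\tau Y\ddot V\Bigr).
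\end{equation}
Thus $\|U(\tau)V(0)-e^{iT\tau}V(\tau)\|\le T_0/T$, where $T_0=\max\|\dot V\|+\frac12\int_0^1\|\ddot V\|$.

We prepare the registers in $\omega$ and each qubit in $\ket{-}$, and we stop the $i$-th evolution at the time $\tau_i$ associated with $x_i$. By Eq.~\eqref{eq:V},
\begin{equation}
\bigl|\braket{\sigma_z^{\otimes d}}-F_\omega(x)\bigr|\le2dT_0/T .
\end{equation}
The error vanishes for every $T$ if we add to $H$ the counterdiabatic term $(i/T)[\dot\Pi,\Pi]$, with $\Pi=VV^\dagger$~\cite{kato,berry}. In that case $e^{iT\tau}V$ solves the Schr\"odinger equation exactly, because $[\dot\Pi,\Pi]V=\dot V$.

\subsubsection{Circuit representation}

The matrix $W$ does not affect a measurement of $\sigma_z$, so a circuit can omit it. The gate
\begin{equation}
\mathcal{C}(x)=\exp\Bigl[-\frac i2\arcsin E(x)\otimes\sigma_y\Bigr]
\end{equation}
maps $\ket{\psi}\ket{-}$ to $A_+\ket{\psi}\ket{0}-A_-\ket{\psi}\ket{1}$, as one checks on the eigenvectors of $E$. One such gate per variable gives $\braket{\sigma_z^{\otimes d}}=F_\omega(x)$ with no Trotter error.

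\subsubsection{From the CDF to the PDF}

The mixed derivative of $F_\omega$ needs no parameter shifts, because $E'=M$ has rank one. As in Ref.~\cite{dqgm}, we project each register on the normalized vector $\ket{\chi(x_i)}$. All the projections succeed with probability $\rho_\omega(x)/\mu(x)$, where $\mu(x)=\prod_i\Tr M(x_i)$. Multiplying the observed frequency by $\mu(x)$ gives a non-negative and unbiased estimate of the PDF, with
\begin{equation}
{\rm Var}\le\frac{\mu(x)\rho_\omega(x)}{N_{\rm shots}},\qquad\int_\Omega\mu=D^d .
\label{eq:shots}
\end{equation}

\section{Validation}
\label{sec:validation}

\begin{table*}
\begin{tabular}{lcc}
\hline\hline
Model of total dimension $D^d$ & \quad$\rho\ge\kappa>0$, $\alpha\ge d/2$\quad & \quad$\rho\ge0$, $\alpha\le4$\quad\\
\hline
Classical mixture of fixed components & $\gtrsim D^{-\alpha}$ & $\gtrsim D^{-\alpha}$\\
Fourier or Chebyshev feature map & $\gtrsim D^{-\alpha}$ & $\gtrsim D^{-\alpha}$\\
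This work & $\lesssim D^{-2\alpha}$ & $\lesssim D^{-\alpha}$\\
Any quantum model, Eq.~\eqref{eq:general} & $\gtrsim D^{-2\alpha}$ & $\gtrsim D^{-\alpha}(\log D)^{-\alpha/d}$\\
\hline\hline
\end{tabular}
\caption{Worst-case uniform error on densities of smoothness $\alpha$. The upper bounds are Eqs.~\eqref{eq:zeros} and~\eqref{eq:main}. The lower bounds are Eqs.~\eqref{eq:lowerR} and~\eqref{eq:lowerK}, and they also hold in $L^1$.}
\label{tab:summary}
\end{table*}

We now bound the error of the model and compare it with what any other model can achieve. Table~\ref{tab:summary} collects the results.

For $\alpha>0$, let $\mathcal{H}$ be the set of densities on $\Omega$ whose derivatives up to order $\lceil\alpha\rceil-1$ are bounded by $L$, the highest ones being H\"older continuous with exponent $\alpha+1-\lceil\alpha\rceil$ and constant $L$. Let $\mathcal{H}_\kappa$ be the subset with $\rho\ge\kappa$. We call $\kappa$ the floor. We define
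\begin{equation}
\varepsilon(\rho)=\min_\omega\|\rho-\rho_\omega\|_\infty,\quad
a=\begin{cases}\alpha,&d=1,\\ \min(\alpha,4),&d\ge2.\end{cases}
\end{equation}
The symbols $\lesssim$ and $\gtrsim$ hide constants which depend only on $d$, $\alpha$ and $L$, and on $\kappa$ when it is fixed.

Through Eq.~\eqref{eq:clock}, each $\rho\in\mathcal{H}$ becomes a non-negative function on the torus $(\mathbb{R}/2\pi\mathbb{Z})^d$ with H\"older norm $\lesssim1$. Integrals on the torus use the normalized measure, and trigonometric degrees are counted in each variable.

It is enough to approximate $\rho$ by an unnormalized $S\in\Sigma$. If $\|S-\rho\|_\infty=\delta\le1/2$, then $|\int_\Omega S-1|\le\delta$, and normalizing gives $\varepsilon(\rho)\lesssim\delta$. If $\delta>1/2$, the uniform density gives the same bound.

\subsection{Densities which may vanish}
\label{sec:zeros}

We first show that for every $f\ge0$ on the torus with H\"older norm $\lesssim1$ there is an $S_0\in\Sigma$ of degree at most $2m$ with
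\begin{equation}
\|f-S_0\|_\infty\lesssim m^{-a}.
\label{eq:coarse}
\end{equation}
The exponent $4$ is that of Ref.~\cite{optimal}, and we claim no novelty for it. We give a proof because we need it on the torus and uniformly over a H\"older class.

We use Jackson's theorem~\cite{timan}, by which $f$ lies within $O(k^{-\alpha})$ of a real trigonometric polynomial of degree $k$. For $d=1$ we add a constant to make this polynomial non-negative. It is then a squared modulus by the Fej\'er--Riesz theorem, and Eq.~\eqref{eq:coarse} follows.

\subsubsection{A local sum of squares}

For general $d$ we need the following fact. There is a $C_d$ such that, for every real polynomial $P$ of degree at most three on $\mathbb{R}^d$,
\begin{equation}
P+|z|^4\ge0\ \Longrightarrow\ P+C_d|z|^4=\sum_rQ_r^2
\label{eq:cubic}
\end{equation}
with $Q_r$ of degree at most two.

Such sums form a closed convex cone. It therefore suffices to show $\mathcal{L}(P)\ge-C_d\mathcal{L}(|z|^4)$ for every linear functional $\mathcal{L}$ on quartics which is non-negative on squares. By adding a small Gaussian average we may assume that $\mathcal{L}$ is positive on non-zero squares. By rescaling $\mathcal{L}$, $z$ and $P$ we may assume $\mathcal{L}(1)=\mathcal{L}(|z|^4)=1$. The Cauchy--Schwarz inequality then bounds $\mathcal{L}$ by one on all monomials.

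Let $y=z-\mathcal{L}(z)$, and rotate the axes so that $\mathcal{L}(y_iy_j)=r_i^2\delta_{ij}$ with $1\ge r_1\ge\dots\ge r_d>0$. The same inequality gives $|\mathcal{L}(y_iy_jy_k)|\lesssim r_k$. We now reproduce these moments with a random vector.

For each $k$ we take a centered random vector $Z^{(k)}$ supported in $[-1,1]^k\times\{0\}$ with
\begin{equation}
\mathbb{E}\,Z^{(k)}_iZ^{(k)}_jZ^{(k)}_k=\frac{c}{r_k}\,\mathcal{L}(y_iy_jy_k),\qquad i,j\le k,
\end{equation}
whose third moments not involving the index $k$ vanish. It exists for a small $c=c(d)\le1$. Indeed, adding a small cubic polynomial to the uniform density produces any small change of the moments of orders one to three.

Let $Y^{(k)}$ equal $d^2Z^{(k)}/(cr_k)$ with probability $c^2r_k^4/d^6$, and zero otherwise. Its third moments with largest index $k$ are those of $\mathcal{L}$, and its other third moments vanish. Its fourth moments are $\lesssim1$. Its covariance is at most $r_k^2/d$ times the projector on the first $k$ coordinates, so the $d$ covariances add up to at most ${\rm diag}(r_i^2)$.

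We sum $\mathcal{L}(z)$, independent copies of the $Y^{(k)}$, and an independent centered Gaussian which supplies the missing covariance. Second and third central moments add under independence, so the sum $Z$ has the moments of $\mathcal{L}$ up to order three. Hence
\begin{equation}
\mathcal{L}(P)=\mathbb{E}P(Z)\ge-\mathbb{E}|Z|^4\ge-C_d ,
\end{equation}
which proves Eq.~\eqref{eq:cubic}.

\subsubsection{Averaging over the torus}

Let $d\ge2$. We mollify $f$ at scale $1/m$ with a smooth, compactly supported kernel whose moments of orders one to three vanish, and we add a constant $O(m^{-a})$. This gives $f_m\ge0$ with $\|f-f_m\|_\infty\lesssim m^{-a}$ and $B=\|f_m\|_{C^4}\lesssim m^{4-a}$.

For a point $\varphi$ of the torus, let $P_\varphi(z)$ be the cubic Taylor polynomial at $z=0$ of $f_m(\varphi+\arcsin z)$, where functions act on each component. Then $P_\varphi\ge-CB|z|^4$ on $\mathbb{R}^d$ for some $C=C(d)$. For $|z|\le1/2$ this follows from Taylor's formula, and elsewhere from the size of the coefficients. By Eq.~\eqref{eq:cubic}, $S_\varphi=P_\varphi+C_dCB|z|^4$ is a sum of squares of quadratics. Treating $|\vartheta|\le1/2$ and $|\vartheta|>1/2$ in the same way, we find
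\begin{equation}
|S_\varphi(\sin\vartheta)-f_m(\varphi+\vartheta)|\lesssim B|\vartheta|^4
\end{equation}
for $\vartheta\in[-\pi,\pi]^d$.

Let $G(\vartheta)$ be the product over the coordinates of the sixth power of the Dirichlet kernel of degree $\lfloor(m-2)/3\rfloor$, normalized to unit integral. Each factor is $\lesssim m^{-5}\min(m,1/|\vartheta_i|)^6$, so $\int G|\vartheta|^4\lesssim m^{-4}$. We set
\begin{equation}
S_0(\theta)=\int G(\theta-\varphi)\,S_\varphi\bigl(\sin(\theta-\varphi)\bigr)\,\dd\varphi .
\end{equation}
The integrand is a sum of squares of trigonometric polynomials of degree at most $m$, so $S_0\in\Sigma$. Moreover $\|S_0-f_m\|_\infty\lesssim Bm^{-4}\lesssim m^{-a}$. This proves Eq.~\eqref{eq:coarse}, and with Eq.~\eqref{eq:size} we obtain
\begin{equation}
\varepsilon(\rho)\lesssim D^{-a}\qquad\text{for all }\rho\in\mathcal{H}.
\label{eq:zeros}
\end{equation}

\subsection{Densities above a floor}

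So far we have used only the interval in Eq.~\eqref{eq:freq}. The combs let us add finer details of either sign, each at the price of a small constant background.

\subsubsection{One comb}

Let $e$ be a real trigonometric polynomial of degree at most $2^jm$, and define
\begin{equation}
u=\prod_{i=1}^d\sum_{\lambda=0}^{m-1}e^{i\lambda\theta_i},\qquad
v=\prod_{i=1}^d\frac1{B_j}\sum_{\lambda\in\Gamma_j}e^{i\lambda\theta_i}.
\end{equation}
For $|k|\le2^jm$, the window $\{k,\dots,k+m-1\}$ contains exactly $B_j$ elements of $\Gamma_j$. The Fourier coefficients of $v\bar u$ therefore equal one on the spectrum of $e$, and
\begin{equation}
e(\theta)=\int e(\varphi)\,{\rm Re}\,(v\bar u)(\theta-\varphi)\,\dd\varphi .
\label{eq:reproduce}
\end{equation}
By Parseval's identity,
\begin{equation}
N_j:=\|u\|_2\|v\|_2=\Bigl[\frac{(2^{j+1}+1)m}{B_j}\Bigr]^{d/2}\lesssim2^{jd}w_j^{d/2}.
\label{eq:N}
\end{equation}
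The functions $g_\pm=u/\|u\|_2\pm v/\|v\|_2$ have frequencies in $\Lambda^d$. They satisfy $\int(|g_+|^2+|g_-|^2)=4$ and $|g_+|^2-|g_-|^2=4\,{\rm Re}(v\bar u)/N_j$. Together with Eq.~\eqref{eq:reproduce}, this gives
\begin{multline}
e(\theta)+N_j\|e\|_\infty\\
=\frac{N_j}{4}\sum_\pm\int\bigl(\|e\|_\infty\pm e(\varphi)\bigr)\,|g_\pm(\theta-\varphi)|^2\,\dd\varphi .
\label{eq:comb}
\end{multline}
The weights are non-negative, so $e+N_j\|e\|_\infty\in\Sigma$.

\subsubsection{Summing the scales}

We now consider $\rho\in\mathcal{H}_\eta$, with the floor
\begin{equation}
\eta=C\Bigl[m^{-a}+m^{-\alpha}\sum_{j=1}^\ell w_j^{d/2}\,2^{j(d-\alpha)}\Bigr]
\label{eq:eta}
\end{equation}
and $C$ to be chosen. The function $f=\rho-\eta$ is non-negative, and its H\"older norm is bounded independently of $\eta$.

Let $p_0=S_0$ be given by Eq.~\eqref{eq:coarse}. For $j\ge1$, let $p_j$ be a Jackson approximation of $f$ of degree $2^jm$. The differences $e_j=p_j-p_{j-1}$ have degree at most $2^jm$. They satisfy $\|e_1\|_\infty\lesssim m^{-a}$ and $\|e_j\|_\infty\lesssim(2^jm)^{-\alpha}$ for $j\ge2$. By Eq.~\eqref{eq:N} we can fix $C=C(d,\alpha,L)$ so that $\eta'=\eta-\sum_jN_j\|e_j\|_\infty$ is non-negative. Then
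\begin{equation}
p_\ell+\eta=S_0+\sum_{j=1}^\ell\bigl(e_j+N_j\|e_j\|_\infty\bigr)+\eta'
\end{equation}
belongs to $\Sigma$ by Eq.~\eqref{eq:comb}, and it lies within $O(n^{-\alpha})$ of $\rho$. We conclude that
\begin{equation}
\varepsilon(\rho)\lesssim n^{-\alpha}\qquad\text{for all }\rho\in\mathcal{H}_\eta .
\label{eq:floor}
\end{equation}

It remains to choose $\ell$. Using $w_j\le j^2$ for $\alpha\ge d$ and $w_j\le(\ell+1-j)^2$ for $\alpha<d$, Eq.~\eqref{eq:eta} becomes
\begin{equation}
\eta\lesssim m^{-a}+\begin{cases}0,&\alpha>d,\\ m^{-d}\ell^{d+1},&\alpha=d,\\ m^{-d}n^{d-\alpha},&\alpha<d.\end{cases}
\label{eq:etacases}
\end{equation}
Fix a floor $\kappa>0$. If $\alpha>d/2$ we take $\ell=\lfloor\log_2m\rfloor$, so that $m^2/2<n\le m^2$ and $\eta\to0$. If $\alpha\le d/2$ we take the largest $\ell$ with $n\le c\,m^{d/(d-\alpha)}$, where $c\le1$ is small in terms of $\kappa$. This choice is admissible for large $m$ because $1<d/(d-\alpha)\le2$.

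In both cases $\eta\le\kappa$ for large $m$, while Eq.~\eqref{eq:zeros} covers bounded $m$. We arrive at our main bound: for all $\rho\in\mathcal{H}_\kappa$,
\begin{equation}
\varepsilon(\rho)\lesssim D^{-\beta},\qquad
\beta=\begin{cases}2\alpha,&\alpha\ge d/2,\\[2pt] \dfrac{\alpha d}{d-\alpha},&\alpha<d/2.\end{cases}
\label{eq:main}
\end{equation}
Note that $\beta>\alpha$ for every $\alpha$ and $d$.

\subsection{Density estimation from a finite sample}

Let $\hat\omega$ minimize Eq.~\eqref{eq:loss}. Comparing it with the best approximating state gives
\begin{equation}
\|\rho_{\hat\omega}-\rho\|_2\le2\|\tilde\rho-\rho\|_2+\varepsilon(\rho).
\end{equation}
Each of the $p^d$ coefficients of $\tilde\rho$ is unbiased and has variance at most $L/N_{\rm sample}$. The truncation error is $O(p^{-\alpha})$ by Jackson's theorem, since a trigonometric polynomial which is even in each angle is a polynomial in $x$.

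We take $p\asymp N_{\rm sample}^{1/(2\alpha+d)}$ and find
\begin{equation}
\mathbb{E}\|\rho_{\hat\omega}-\rho\|_2^2\lesssim N_{\rm sample}^{-2\alpha/(2\alpha+d)}.
\end{equation}
This holds on $\mathcal{H}$ when $D\gtrsim p^{\alpha/a}$, and on $\mathcal{H}_\kappa$ when $D\gtrsim p^{\alpha/\beta}$. The rate is the minimax one, which no estimator can improve on a H\"older class~\cite{minimax}. For $\alpha\ge d/2$ it is reached on $\mathcal{H}_\kappa$ with $D\asymp\sqrt p$.

\subsection{Benchmark with other models}

We compare our model with all those of the form
\begin{equation}
\rho_\omega(x)=\Tr[\omega\,\mathcal{M}(x)].
\label{eq:general}
\end{equation}
Here $\mathcal{M}$ is any fixed integrable function from $\Omega$ to the positive semidefinite $K\times K$ matrices, and $\omega$ is any positive semidefinite matrix. This describes every measurement of a $K$-dimensional system whose outcome has a density, including joint measurements of all the registers. Diagonal $\mathcal{M}$ describes a classical mixture of $K$ fixed components.

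We use one family of targets throughout. Let $g_1\ne0$ be smooth, supported in $(0,1)$, odd about $1/2$, and bounded by one in modulus. Set $g(x)=\prod_lg_1(x_l)$. We divide $\Omega_0=[0,1/2]^d$ into $N=k^d$ equal cubes, place a rescaled copy $g^{(i)}$ of $g$ in the $i$-th cube, and write $h_i={\rm sign}\,g^{(i)}$.

Let $\rho_0$ be a fixed smooth density which vanishes on $\Omega_0$. For $\xi\in\{\pm1\}^N$ and $\delta=k^{-\alpha}\le\kappa\le1/2$, we define
\begin{equation}
\rho_\xi=(1-2\kappa)\rho_0+2\kappa+\delta\sum_i\xi_i\,g^{(i)} .
\end{equation}
These densities belong to $\mathcal{H}_\kappa$ once $L$ exceeds a constant $L_0(d,\alpha)$, which we assume from now on. They satisfy $\int h_i\rho_\xi=\gamma\delta\xi_i/N$, where $\gamma=2^{-d}\int|g|$.

Suppose that each $\rho_\xi$ lies within $L^1$ distance $\gamma\delta/4$ of some $\rho_{\omega(\xi)}$. The numbers $t_i(\xi)=(N/\gamma\delta)\int h_i\rho_{\omega(\xi)}$ then obey
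\begin{equation}
\sum_i|t_i(\xi)-\xi_i|\le N/4\qquad\text{for all }\xi .
\label{eq:signs}
\end{equation}

\subsubsection{Densities above a fixed floor}

This case is a width argument of classical type~\cite{pinkus}. Let $R$ be the dimension of the real linear span of the functions~\eqref{eq:general}. The vectors $t(\xi)$ span a space of dimension at most $R$. We intersect its orthogonal complement with $[-1,1]^N$ and take an extreme point $y$, which has at least $N-R$ entries equal to $\pm1$. Choosing $\xi$ with $\xi_iy_i=|y_i|$, we get
\begin{equation}
N-R\le y\cdot\xi=y\cdot\bigl(\xi-t(\xi)\bigr)\le N/4 .
\end{equation}
Thus Eq.~\eqref{eq:signs} fails for the smallest $k$ with $3k^d/4>R$ and $k^{-\alpha}\le\kappa$. For fixed $\kappa\le1/2$ this means
\begin{equation}
\sup_{\rho\in\mathcal{H}_\kappa}\inf_\omega\|\rho-\rho_\omega\|_1\gtrsim R^{-\alpha/d}.
\label{eq:lowerR}
\end{equation}

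Let $K=D^d$. Every model has $R\le K^2$, so the exponent $2\alpha$ in Eq.~\eqref{eq:main} is optimal. A classical mixture has $R\le K$. A feature map with $D$ consecutive Fourier or Chebyshev modes per variable has $R\le(2D)^d$, whatever the variational circuit and the number of hidden qubits. These models, which include those of Refs.~\cite{dqgm,fourier,cheb,qcpm}, cannot do better than $D^{-\alpha}$.

\subsubsection{Trained schedules}

In Ref.~\cite{qaml} the schedule itself is fitted to the data. For $d\ge2$ this freedom does not improve our rate. Consider any model $\Tr[\omega\,M_1(x_1)\otimes\dots\otimes M_d(x_d)]$ with Hermitian $D\times D$ matrices $M_l$, all of which may depend on the target.

We take $k$ to be a power of two, label the cubes by $(i_1,\dots,i_d)$, and let $\xi$ be a Hadamard matrix in $(i_1,i_2)$. A uniform error of at most $\gamma\delta/2$ implies $|t_i-\xi_i|\le1/2$. With the other indices fixed, $t$ is a $k\times k$ matrix of rank at most $D^2$, because each $h_i$ is a product function. All the singular values of $\xi$ equal $\sqrt k$, so comparing Frobenius norms gives $k(k-D^2)\le k^2/4$. This fails for a suitable $k\asymp D^2$. The worst-case uniform error on $\mathcal{H}_\kappa$ is again $\gtrsim D^{-2\alpha}$.

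\subsubsection{Densities close to zero}

Counting parameters leaves open whether $D^{-2\alpha}$ can be reached on all of $\mathcal{H}$. We now show that positivity forbids it.

Let $Q=\int_{\Omega_0}\mathcal{M}$. We restrict to the range of $Q$, and we replace $\mathcal{M}$ by $Q^{-1/2}\mathcal{M}Q^{-1/2}$ and $\omega$ by $Q^{1/2}\omega Q^{1/2}$. The model is unchanged almost everywhere on $\Omega_0$, and now
\begin{equation}
\Tr\omega(\xi)=\int_{\Omega_0}\rho_{\omega(\xi)}\le2^{1-d}\kappa+\frac{\gamma\delta}{4}\le2\kappa .
\label{eq:trace}
\end{equation}
Let $\mathcal{M}_i$ be the integral of $\mathcal{M}$ over the $i$-th cube, so that $\sum_i\mathcal{M}_i=\id$. The set $I$ of cubes with $\Tr\mathcal{M}_i\le4K/N$ has at least $3N/4$ elements.

The matrices $X_i=\int h_i\mathcal{M}$ satisfy $-\mathcal{M}_i\le X_i\le\mathcal{M}_i$. Hence $X_i=\mathcal{M}_i^{1/2}Z_i\mathcal{M}_i^{1/2}$ with $Z_i$ Hermitian and $\|Z_i\|\le1$, and so $X_i^2\le\|\mathcal{M}_i\|\,\mathcal{M}_i$. It follows that
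\begin{equation}
\Bigl\|\sum_{i\in I}X_i^2\Bigr\|\le\frac{4K}{N}.
\end{equation}

Eq.~\eqref{eq:signs} gives $\sum_{i\in I}\xi_it_i(\xi)\ge N/2$, that is, $\Tr[\omega(\xi)\sum_{i\in I}\xi_iX_i]\ge\gamma\delta/2$. By Eq.~\eqref{eq:trace}, the largest eigenvalue of $\sum_{i\in I}\xi_iX_i$ is at least $\gamma\delta/(4\kappa)$ for every $\xi$.

On the other hand, for independent random signs and Hermitian matrices of size at most $K$, the matrix Khintchine inequality~\cite{tropp} states that
\begin{equation}
\mathbb{E}\,\lambda_{\max}\Bigl(\sum_i\xi_iX_i\Bigr)\le\Bigl(2\Bigl\|\sum_iX_i^2\Bigr\|\log K\Bigr)^{1/2}.
\end{equation}
Comparing the two estimates, we obtain
\begin{equation}
K\log K\ge\frac{\gamma^2}{128}\,\frac{\delta^2}{\kappa^2}\,k^d .
\end{equation}
We set $\kappa=\delta$ and choose the smallest $k\ge2^{1/\alpha}$ which violates this inequality. For $K\ge2$ we conclude that there is a floor $\kappa_K\asymp(K\log K)^{-\alpha/d}$ with
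\begin{equation}
\sup_{\rho\in\mathcal{H}_{\kappa_K}}\inf_\omega\|\rho-\rho_\omega\|_1\gtrsim(K\log K)^{-\alpha/d}.
\label{eq:lowerK}
\end{equation}

Thus Eq.~\eqref{eq:zeros} is optimal up to a logarithm whenever $a=\alpha$. If in addition $\alpha>d$, we have located the transition between the two rates. By Eqs.~\eqref{eq:floor} and~\eqref{eq:etacases}, a floor $CD^{-\alpha}$ is enough for our model to reach $D^{-2\alpha}$. If the floor is lowered by a factor of order $(\log D)^{\alpha/d}$, the worst-case error of every model~\eqref{eq:general} is at least of the order of the floor itself.

\section{Hardware requirements}
\label{sec:hardware}

For $\alpha\ge d/2$, an accuracy $\epsilon$ on $\mathcal{H}_\kappa$ is reached with
\begin{equation}
\frac{d}{2\alpha}\log_2\frac1\epsilon+O(1)
\end{equation}
qubits, and by Eq.~\eqref{eq:lowerR} this number is necessary. The Fourier and Chebyshev models need at least twice as many, to leading order.

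The smaller registers also reduce the shot noise. By Eq.~\eqref{eq:shots}, the variance of the PDF integrated over $\Omega$ is $O(D^d/N_{\rm shots})$. Here $D^d\asymp\epsilon^{-d/(2\alpha)}$, whereas those models have $D^d\gtrsim\epsilon^{-d/\alpha}$.

The state $\omega$ is in general mixed. It can be prepared without further qubits by drawing one of its eigenvectors at each shot. A faulty preparation $\omega'$ still gives a valid distribution, with $\|\rho_{\omega'}-\rho_\omega\|_1\le\|\omega'-\omega\|_1$. The saving concerns qubits and shots: $\omega$ still has of order $\epsilon^{-d/\alpha}$ real parameters, and we claim no advantage in gate count or running time.

\section{Conclusion}
\label{sec:conclusion}

In this work we extended the adiabatic determination of probability densities to any dimension. The model is a valid CDF for every state, has an exact circuit representation, and is trained by a convex problem which reaches the minimax rate. On sufficiently smooth densities above a floor, its sparse frequencies improve the error from $D^{-\alpha}$ to the optimal $D^{-2\alpha}$. On densities which may vanish, we showed that no quantum model can obtain such a gain.

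Two ranges remain open. For vanishing densities with $d\ge2$ and $\alpha>4$, the best exponent lies between $4$ and $\alpha$. For densities above a floor with $\alpha<d/2$, our exponent exceeds $\alpha$, but we have not shown that it is optimal. Further work could bound the growth of the adiabatic time $T_0$ with $D$, compile the circuits into elementary gates, and test the method on a device.

\begin{thebibliography}{99}
\bibitem{albash} T. Albash and D. A. Lidar, Rev. Mod. Phys. \textbf{90}, 015002 (2018).
\bibitem{qaml} M. Robbiati, J. M. Cruz-Martinez and S. Carrazza, \emph{Determining probability density functions with adiabatic quantum computing}, arXiv:2303.11346.
\bibitem{dqgm} O. Kyriienko, A. E. Paine and V. E. Elfving, \emph{Protocols for trainable and differentiable quantum generative modelling}, arXiv:2202.08253.
\bibitem{fourier} C. T\"uys\"uz, O. Kyriienko and M. Grossi, \emph{Quantum Fourier generative models trainable at large scale}, arXiv:2606.28483.
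\bibitem{cheb} C. A. Williams, A. E. Paine, H.-Y. Wu, V. E. Elfving and O. Kyriienko, \emph{Quantum Chebyshev transform: mapping, embedding, learning and sampling distributions}, arXiv:2306.17026.
\bibitem{qcpm} J. J. Mart\'inez de Lejarza, H.-Y. Wu, O. Kyriienko, G. Rodrigo and M. Grossi, \emph{Quantum Chebyshev probabilistic models for fragmentation functions}, arXiv:2503.16073.
\bibitem{gonzalez} F. A. Gonz\'alez, A. Gallego, S. Toledo-Cort\'es and V. Vargas-Calder\'on, \emph{Learning with density matrices and random features}, arXiv:2102.04394.
\bibitem{rudi} A. Rudi and C. Ciliberto, \emph{PSD representations for effective probability models}, arXiv:2106.16116.
\bibitem{yu} Z. Yu \emph{et al.}, \emph{Non-asymptotic approximation error bounds of parameterized quantum circuits}, arXiv:2310.07528.
\bibitem{manzano} A. Manzano, D. Dechant, J. Tura and V. Dunjko, \emph{Approximation and generalization capacities of parametrized quantum circuits for functions in Sobolev spaces}, arXiv:2307.14792.
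\bibitem{fang} K. Fang and H. Fawzi, Math. Program. \textbf{190}, 331 (2021).
\bibitem{laurent} M. Laurent and L. Slot, Optim. Lett. \textbf{17}, 515 (2023).
\bibitem{bach} F. Bach and A. Rudi, \emph{Exponential convergence of sum-of-squares hierarchies for trigonometric polynomials}, arXiv:2211.04889.
\bibitem{optimal} A. Taveira Blomenhofer, S. Gribling, D. Henrion, M. Korda, P. Kumar, V. Magron, L. Slot, L. F. Vargas and J. Vera, \emph{Optimal degree bounds for sum-of-squares representations}, arXiv:2610.24638.
\bibitem{pal} P. Pal and P. P. Vaidyanathan, IEEE Trans. Signal Process. \textbf{58}, 4167 (2010).
\bibitem{peters} E. Peters and M. Schuld, Quantum \textbf{7}, 1210 (2023).
\bibitem{sparse} H. Fawzi, J. Saunderson and P. A. Parrilo, Math. Program. \textbf{160}, 149 (2016).
\bibitem{iwama} K. Iwama, H. Nishimura, R. Raymond and S. Yamashita, \emph{Unbounded-error one-way classical and quantum communication complexity}, in Proc. ICALP (2007).
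\bibitem{katobook} T. Kato, \emph{Perturbation Theory for Linear Operators} (Springer, 1976), Sec. II.6.
\bibitem{wilczek} F. Wilczek and A. Zee, Phys. Rev. Lett. \textbf{52}, 2111 (1984).
\bibitem{kato} T. Kato, J. Phys. Soc. Jpn. \textbf{5}, 435 (1950).
\bibitem{berry} M. V. Berry, J. Phys. A \textbf{42}, 365303 (2009).
\bibitem{timan} A. F. Timan, \emph{Theory of Approximation of Functions of a Real Variable} (Pergamon, 1963), Ch. V.
\bibitem{minimax} R. Hasminskii and I. Ibragimov, Ann. Statist. \textbf{18}, 999 (1990).
\bibitem{pinkus} A. Pinkus, \emph{$n$-Widths in Approximation Theory} (Springer, 1985).
\bibitem{tropp} J. A. Tropp, Found. Trends Mach. Learn. \textbf{8}, 1 (2015), Theorem 4.6.1.
\end{thebibliography}

\end{document}
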